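\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}

\title[Weak coupling for the p--Laplacian]{A short proof of the weak coupling asymptotics for the p--Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekholm, Frank and Kova\v r\'{\i}k determined the weak coupling asymptotics of the lowest eigenvalue of the $p$-Laplacian with a potential in $\R^d$, for $p>d$ and for $p=d$. We give a short proof of both results under the original hypotheses. It compares a function with its averages over unit balls and needs nothing deeper than the Sobolev embedding theorem. Minimizers, rearrangements and elliptic regularity are not used.
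\end{abstract}

\keywords{p-Laplacian, weak coupling, local averages}
\subjclass[2020]{49R05, 35P30}

\maketitle

\section{Introduction}

Let $p>1$ and let $V$ be a real, integrable function on $\R^d$. This paper is about the functional
\begin{equation}\label{functional}
Q_V[u]=\int_{\R^d}\left(|\nabla u|^p-V|u|^p\right)dx
\end{equation}
and its ground state energy
\begin{equation}\label{energy}
\lambda(V)=\inf_{0\neq u\in W^{1,p}(\R^d)}\frac{Q_V[u]}{\|u\|_p^p}\,.
\end{equation}
When $p\geq d$ and $V$ has positive integral, $\lambda(\alpha V)$ is negative however small the coupling constant $\alpha>0$ may be. The weak coupling problem asks how fast it tends to zero with $\alpha$.

\smallskip

For $p=2$ the answer goes back to Simon \cite{si}, who used the Birman--Schwinger principle. His hypotheses were relaxed in \cite{bgs,kl} for $d=1$ and recently in \cite{bsw} for $d=2$. A variational method for radial linear problems was introduced by Frank, Morozov and Vugalter \cite{fmv}. For general $p\geq d$ the problem was solved by Ekholm, Frank and Kova\v r\'{\i}k \cite{efk}. They showed that $\lambda(\alpha V)$ is exponentially small if $p=d$. If $p>d$, it behaves like a power of $\alpha$, with a coefficient involving the best constant $\s_{d,p}$ in the inequality
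\begin{equation}\label{sob}
\|u\|_\infty^p\leq \s_{d,p}\,\|\nabla u\|_p^d\,\|u\|_p^{p-d}\,,\qquad u\in W^{1,p}(\R^d)\,.
\end{equation}
Perturbations of critical operators in the complementary range $p<d$ are studied in \cite{dkp}.

\smallskip

The proof in \cite{efk} is the only one for $p\neq2$ that we know of. It constructs minimizers of \eqref{energy} and shows that they are locally almost constant for small $\alpha$. For $p=d$ the lower bound takes three stages. Non-negative potentials are treated by rearrangement, a capacity estimate and an analysis of the radial equation. Compactly supported potentials are treated by Harnack's inequality and a quantitative H\"older estimate. An approximation argument then joins the two cases.

\smallskip

Our purpose is to give a simpler proof. We keep from \cite{efk} the idea that states of low energy are almost constant; compare also the null sequences of \cite{pt}. Our observation is that this is needed only in the norm of $L^p(|V|\,dx)$, and that in this norm it holds for \emph{every} function $u$ of negative energy, so that no equation is required. To see this we use the average $\bar u$ of $u$ over unit balls. It is bounded and Lipschitz even if $p=d$, and $u-\bar u$ is controlled by $\|\nabla u\|_p$ alone. The outcome is Proposition \ref{prop-key}, which covers $p>d$ and $p=d$ at once, with no condition on the sign or the support of $V$. It reduces both lower bounds to an estimate on $\|\bar u\|_\infty$. That estimate is \eqref{sob} if $p>d$, and follows from H\"older's inequality along rays if $p=d$. The upper bounds are the easy half, and for them we use the test functions of \cite{efk}.

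\section{Main results}

The following are Theorems 2.1 and 2.2 of \cite{efk}. Throughout the paper we abbreviate
$$
m=\int_{\R^d}V\,dx\,.
$$

\begin{thm}\label{thm-sub}
If $p>d\geq1$, $V\in L^1(\R^d)$ and $m>0$, then
\begin{equation}\label{limit-sub}
\lim_{\alpha\to0+}\alpha^{-\frac p{p-d}}\,\lambda(\alpha V)
=-\frac{p-d}{p}\left(\frac dp\right)^{\frac d{p-d}}\left(\s_{d,p}\,m\right)^{\frac p{p-d}}.
\end{equation}
\end{thm}

In the borderline case the coefficient involves the area $\omega_d$ of the unit sphere of $\R^d$.

\begin{thm}\label{thm-crit}
If $p=d>1$, $V\in L^1(\R^d)\cap L^q(\R^d)$ with some $q>1$, and $m>0$, then
\begin{equation}\label{limit-crit}
\lim_{\alpha\to0+}\alpha^{\frac1{d-1}}\,\log\frac1{|\lambda(\alpha V)|}
=d\left(\frac{\omega_d}{m}\right)^{\frac1{d-1}}.
\end{equation}
\end{thm}

\begin{rem}
The hypothesis $V\in L^q(\R^d)$ enters our proof only through inequality \eqref{formbound} below. Thus \eqref{limit-crit} holds for every $V\in L^1(\R^d)$ with $m>0$ which satisfies \eqref{formbound}. For $V\geq0$ this condition cannot be weakened, because its failure means that $\lambda(\alpha V)=-\infty$ for all $\alpha>0$.
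\end{rem}

Section \ref{sec-prelim} contains the step common to both theorems. Their proofs are completed in Sections \ref{sec-sub} and \ref{sec-crit}.

\subsection*{Notation}
We write $B$ for the unit ball of $\R^d$, so that $|B|=\omega_d/d$, and $\|\cdot\|_r$ for the norm of $L^r(\R^d)$. We set
$$
\bar u(x)=\frac1{|B|}\int_B u(x+y)\,dy\,,\qquad
\|u\|_V=\left(\int_{\R^d}|V|\,|u|^p\,dx\right)^{1/p}.
$$
The letter $C$ stands for positive constants which depend only on $d$, $p$ and $V$.

\section{Preliminaries}\label{sec-prelim}

In this section the hypotheses of either theorem are in force. The Sobolev embedding theorem \cite[Thm.~4.12]{af} states that $W^{1,p}(\R^d)$ embeds continuously into $L^\infty(\R^d)$ if $p>d$, and into $L^r(\R^d)$ for all $d\leq r<\infty$ if $p=d$. The first embedding gives \eqref{sob} by scaling. Combining the embeddings with H\"older's inequality, and taking $r=dq/(q-1)$ when $p=d$, we have in both cases
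\begin{equation}\label{formbound}
\|w\|_V\leq C\left(\|\nabla w\|_p+\|w\|_p\right),\qquad w\in W^{1,p}(\R^d)\,.
\end{equation}
In particular $Q_{\alpha V}$ is continuous on $W^{1,p}(\R^d)$. By density, both $\lambda(\alpha V)$ and $\s_{d,p}$ can therefore be computed with functions in $C_0^\infty(\R^d)$.

\begin{lem}\label{lem-av}
For all $u\in C_0^\infty(\R^d)$,
\begin{equation}\label{av}
\|\nabla\bar u\|_\infty\leq C\,\|\nabla u\|_p
\qquad\text{and}\qquad
\|u-\bar u\|_V\leq C\,\|\nabla u\|_p\,.
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\bar u$ is the average of $\nabla u$, H\"older's inequality gives the first bound and Minkowski's inequality gives $\|\nabla(u-\bar u)\|_p\leq2\|\nabla u\|_p$. Averaging the identity
$$
u(x+y)-u(x)=\int_0^1y\cdot\nabla u(x+ty)\,dt
$$
over $y\in B$ we find in the same way that $\|u-\bar u\|_p\leq\|\nabla u\|_p$. Now apply \eqref{formbound} to $w=u-\bar u$.
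\end{proof}

The next proposition accounts for the cancellation between the positive and negative parts of $V$.

\begin{prop}\label{prop-key}
For every $v>m$ there is an $\alpha_0>0$ with the following property. If $0<\alpha<\alpha_0$ and $u\in C_0^\infty(\R^d)$ satisfies $Q_{\alpha V}[u]<0$, then
\begin{equation}\label{key}
\int_{\R^d}V|u|^p\,dx\leq v\,\|\bar u\|_\infty^p\,.
\end{equation}
\end{prop}

\begin{proof}
From $Q_{\alpha V}[u]<0$ and the second bound in \eqref{av} we get
$$
0<\|\nabla u\|_p\leq\alpha^{1/p}\,\|u\|_V
\leq\alpha^{1/p}\left(\|V\|_1^{1/p}\,\|\bar u\|_\infty+C\,\|\nabla u\|_p\right).
$$
For small $\alpha$ the last term can be absorbed into the left side. In particular $\bar u\not\equiv0$, and after multiplying $u$ by a constant we have
$$
\|\bar u\|_\infty=1\,,\qquad\|\nabla u\|_p\leq C\alpha^{1/p}\,.
$$
Put $c=\bar u(0)$. The first bound in \eqref{av} shows that $|\bar u(x)-c|\leq\min\{2,C\alpha^{1/p}|x|\}$. Together with the second one this yields
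$$
\|u-c\|_V\leq C\alpha^{1/p}
+\left(\int_{\R^d}|V(x)|\,\min\{2,C\alpha^{1/p}|x|\}^p\,dx\right)^{1/p}=:\eta(\alpha)\,.
$$
Note that $\eta(\alpha)$ is independent of $u$, and that $\eta(\alpha)\to0$ as $\alpha\to0$ by dominated convergence.

Since $|c|\leq1$ and $t\mapsto t^p$ is increasing and convex, we have
$$
\big||u|^p-|c|^p\big|\leq(1+|u-c|)^p-1\,.
$$
We multiply this by $|V|$ and integrate. Using $m>0$ and the triangle inequality for $\|\cdot\|_V$, we obtain
$$
\int_{\R^d}V|u|^p\,dx
\leq m|c|^p+\big\|1+|u-c|\big\|_V^p-\|V\|_1
\leq m+\left(\|V\|_1^{1/p}+\eta(\alpha)\right)^p-\|V\|_1\,.
$$
The right side tends to $m$ as $\alpha\to0$, so it is less than $v$ for small $\alpha$.
\end{proof}

\section{Case $d<p$}\label{sec-sub}

For $a>0$ let
\begin{equation}\label{calculus}
F(a)=\min_{X>0}\left(X^p-aX^d\right)
=-\frac{p-d}{p}\left(\frac dp\right)^{\frac d{p-d}}a^{\frac p{p-d}}\,,
\end{equation}
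the minimum being attained at $X^{p-d}=ad/p$. The right side of \eqref{limit-sub} is $F(\s_{d,p}\,m)$.

\subsection{Proof of Theorem \ref{thm-sub}. Upper bound}

Fix $0<s<\s_{d,p}$ and $X>0$. The quotient of the two sides of \eqref{sob} is invariant under translations, dilations and multiplication by constants. Hence there is a $\varphi\in C_0^\infty(\R^d)$ with
$$
\|\varphi\|_p=1\,,\qquad\|\nabla\varphi\|_p=X\,,\qquad|\varphi(0)|^p\geq sX^d\,.
$$
Let $t=\alpha^{1/(p-d)}$. The test function $t^{d/p}\varphi(tx)$ and dominated convergence give, as $\alpha\to0$,
$$
\alpha^{-\frac p{p-d}}\,\lambda(\alpha V)\leq X^p-\int_{\R^d}V(x)\,|\varphi(tx)|^p\,dx
\ \longrightarrow\ X^p-m\,|\varphi(0)|^p\leq X^p-smX^d\,.
$$
Minimizing over $X$ and letting $s\to\s_{d,p}$ we arrive at
$$
\limsup_{\alpha\to0+}\alpha^{-\frac p{p-d}}\,\lambda(\alpha V)\leq F(\s_{d,p}\,m)\,.
$$

\subsection{Proof of Theorem \ref{thm-sub}. Lower bound}

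Fix $v>m$, let $\alpha<\alpha_0$ and let $u\in C_0^\infty(\R^d)$ with $\|u\|_p=1$. If $Q_{\alpha V}[u]<0$, then Proposition \ref{prop-key}, the bound $\|\bar u\|_\infty\leq\|u\|_\infty$ and \eqref{sob} imply
$$
Q_{\alpha V}[u]\geq\|\nabla u\|_p^p-\alpha v\,\s_{d,p}\,\|\nabla u\|_p^d
\geq\alpha^{\frac p{p-d}}\,F(\s_{d,p}\,v)\,.
$$
The last expression is negative, so it is also a lower bound when $Q_{\alpha V}[u]\geq0$. Therefore
$$
\liminf_{\alpha\to0+}\alpha^{-\frac p{p-d}}\,\lambda(\alpha V)\geq F(\s_{d,p}\,v)\,,
$$
and it remains to let $v\to m$. \qed

\section{Case $d=p$}\label{sec-crit}

\subsection{A logarithmic inequality}

The following substitute for \eqref{sob} is an inequality of Brezis--Gallouet--Wainger type \cite{bg,bw}. What matters here is the exact constant in front of the logarithm. It comes from the one-dimensional estimate \eqref{ray}, which is familiar from Moser's work \cite{mo}.

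\begin{lem}\label{lem-log}
For all $u\in C_0^\infty(\R^d)$ and $R\geq1$,
\begin{equation}\label{log}
\omega_d\,\|\bar u\|_\infty^d\leq(2+\log R)^{d-1}\left(\|\nabla u\|_d^d+R^{-d}\,\|u\|_d^d\right).
\end{equation}
\end{lem}

\begin{proof}
By translation invariance it suffices to estimate $\bar u(0)$. For $r>0$ and $|\theta|=1$, H\"older's inequality gives
\begin{equation}\label{ray}
|u(r\theta)-u(Rr\theta)|^d\leq\left(\int_r^{Rr}|\nabla u(s\theta)|\,ds\right)^d
\leq(\log R)^{d-1}\int_0^\infty|\nabla u(s\theta)|^d\,s^{d-1}\,ds\,.
\end{equation}
Integration over $B$ in polar coordinates turns this into
$$
\|u-u(R\,\cdot)\|_{L^d(B)}^d\leq d^{-1}\,(\log R)^{d-1}\,\|\nabla u\|_d^d\,.
$$
Since $\|u(R\,\cdot)\|_d=R^{-1}\|u\|_d$, $|B|=\omega_d/d$ and $d\leq2^{d-1}$, it follows that
$$
\omega_d^{1/d}\,|\bar u(0)|\leq d^{1/d}\,\|u\|_{L^d(B)}
\leq(\log R)^{\frac{d-1}d}\,\|\nabla u\|_d+2^{\frac{d-1}d}\,R^{-1}\|u\|_d\,.
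$$
H\"older's inequality for the sum on the right now gives \eqref{log}.
\end{proof}

In both bounds below we write
$$
L=\left(\frac{\omega_d}{\alpha v}\right)^{\frac1{d-1}},
$$
where $v>0$ is fixed. Thus $L\to\infty$ as $\alpha\to0$.

\subsection{Proof of Theorem \ref{thm-crit}. Upper bound}

Fix $0<v<m$, put $R=e^L$ and let
$$
\varphi(x)=\min\left\{1,\left(1-\frac{\log|x|}{L}\right)_+\right\}.
$$
Then $\|\nabla\varphi\|_d^d=\omega_dL^{1-d}=\alpha v$ and $\|\varphi\|_d^d\leq|B|R^d$. As $\alpha\to0$ we have $\varphi\to1$ pointwise, so $Q_{\alpha V}[\varphi]=-\alpha\,(m-v+o(1))$ by dominated convergence. Hence, for small $\alpha$,
\begin{equation}\label{negative}
\lambda(\alpha V)\leq-\frac{(m-v)\,\alpha}{2\,|B|}\,e^{-dL}<0\,.
\end{equation}
Since $\alpha^{1/(d-1)}\log\alpha\to0$, taking logarithms and then letting $v\to m$ yields
$$
\limsup_{\alpha\to0+}\alpha^{\frac1{d-1}}\log\frac1{|\lambda(\alpha V)|}
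\leq d\left(\frac{\omega_d}{m}\right)^{\frac1{d-1}}.
$$

\subsection{Proof of Theorem \ref{thm-crit}. Lower bound}

Fix $v>m$, let $\alpha<\alpha_0$ be so small that $L\geq2$, and put $R=e^{L-2}$. Then $(2+\log R)^{d-1}=\omega_d/(\alpha v)$. If $u\in C_0^\infty(\R^d)$ and $Q_{\alpha V}[u]<0$, Proposition \ref{prop-key} and Lemma \ref{lem-log} show that
$$
\alpha\int_{\R^d}V|u|^d\,dx\leq\alpha v\,\|\bar u\|_\infty^d\leq\|\nabla u\|_d^d+R^{-d}\,\|u\|_d^d\,.
$$
Thus $Q_{\alpha V}[u]\geq-R^{-d}\|u\|_d^d$, which holds trivially if $Q_{\alpha V}[u]\geq0$. In other words,
$$
\lambda(\alpha V)\geq-e^{2d-dL}\,.
$$
As $\lambda(\alpha V)<0$ for small $\alpha$ by \eqref{negative}, we conclude that
$$
\liminf_{\alpha\to0+}\alpha^{\frac1{d-1}}\log\frac1{|\lambda(\alpha V)|}
\geq d\left(\frac{\omega_d}{v}\right)^{\frac1{d-1}}.
$$
Letting $v\to m$ completes the proof of \eqref{limit-crit}. \qed

\end{document}
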